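\documentclass{amsart}
\usepackage[left=1.3in,right=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bL}{\mathbb L}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\dt}{\delta}
\newcommand{\eps}{\epsilon}

\title{Noncollision Singularities of Positive Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
In this paper, we show that a gravitating system can escape to infinity in finite time with positive probability. The system is collinear. It consists of two point masses and an elastic ball, which attract each other by Newton's law and move in a quartic potential well. For every radius of the ball, every energy, and all masses outside one hyperplane, the solutions that become unbounded in finite time fill a set of infinite Liouville measure. The energy comes from a shrinking binary, as in the examples of Mather--McGehee and Gerver--Huang--Xue, but the phase of the binary does not have to be tuned. Thus the conjecture that singularities are improbable fails for this model. The conjecture for free point masses in space remains open.
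\end{abstract}
\maketitle

\section{Introduction}

In this paper, we construct a set of noncollision singularities of positive measure. In the known constructions \cite{MM,G,Xi,X,GHX}, a binary gives up energy in an infinite sequence of encounters, and it has to arrive at each encounter with a suitable phase. All other phases are deleted, and only a Cantor set survives. It is a longstanding conjecture that singular solutions of the $N$-body problem have measure zero. We show that the opposite holds in a confined system. Almost no phase has to be deleted, the binary shrinks at an exponential rate on average, and a tight binary leads to a singularity with probability close to one.

\subsection{Statements of results}
Three bodies with masses $m_1,m_2,m_3$ move on a line. The bodies $Q_1$ and $Q_2$ are points, and $Q_3$ is the center of a ball of radius $r>0$. They are ordered by $Q_1\le Q_2\le Q_3-r$. The energy is
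\begin{equation}\label{EqH}
H=\sum_{i=1}^3 m_i\Big(\frac{\dot Q_i^2}{2}+\cV(Q_i)\Big)-\sum_{i<j}\frac{m_im_j}{|Q_i-Q_j|},
\end{equation}
where $\cV$ is any real polynomial of degree four with positive leading coefficient. Double collisions of $Q_1$ and $Q_2$ are regularized as elastic bounces, as in \cite{MM} and in Theorem 1.1 of \cite{GHX}. When $Q_2$ touches the ball, the two rebound elastically. We call this event a \emph{contact}. The well is bounded below, so the binary $Q_1$-$Q_2$ is the only unlimited source of energy.

\begin{Thm}\label{ThmMain}
Let $r>0$ and suppose that
\begin{equation}\label{EqMass}
m_1m_3\le m_2(m_1+m_2+m_3),\qquad m_3\ne m_1+m_2.
\end{equation}
Then every energy level of \eqref{EqH} contains a set of infinite Liouville measure of initial conditions with the following property. The solution exists on a finite interval $[0,t_*)$, it has no triple collision and only finitely many collisions and contacts on each compact subinterval, and
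$$\limsup_{t\to t_*}\,(Q_3-Q_2)=\infty,\qquad \lim_{t\to t_*}\,(Q_2-Q_1)=0.$$
In particular, such initial conditions have positive Lebesgue measure in the phase space.
\end{Thm}

Three equal masses satisfy \eqref{EqMass}. The inequality in \eqref{EqMass} holds whenever $m_1\le m_2$, so it can always be arranged by placing the heavier point mass next to the ball. Proposition \ref{PropQuant} below gives a quantitative version. If the ball approaches a binary of binding energy of order $U^2$ with relative speed $v$, then all phases of the binary, except for a fraction $O((U/v)^{1/2}U^{-c})$, lead to a singularity within time $O(U^{-1/4})$.

The mechanism is as follows. When the binding energy is of order $U^2$, the ball and the binary oscillate in the well with amplitude of order $U^{1/2}$, and they meet after a time of order $U^{-1/2}$. In that time the binary makes about $U^{5/2}$ revolutions. Its phases at successive encounters therefore behave like independent uniform random variables, and $\log U$ performs a random walk. A single encounter may tighten or loosen the binary. However, the flux of Liouville measure through the encounters of level $U$ grows like $U^{1/2}$, and we prove that this forces the walk to have positive drift. Then $U$ grows exponentially in the number of encounters, and the times between encounters are summable.

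\subsection{Backgrounds and perspectives}
Painlev\'e asked whether the $N$-body problem has singularities other than collisions. Mather and McGehee \cite{MM} found collinear four-body solutions that become unbounded in finite time after infinitely many regularized double collisions. We use the term noncollision singularity in their sense. Examples free of all collisions were given by Xia \cite{Xi} and Gerver \cite{G}, and for four bodies by Xue \cite{X} and by Gerver, Huang and Xue \cite{GHX}. The authors of \cite{GHX} emphasize the question of how stable such solutions are.

The measure-theoretic form of this question is the first problem on Simon's list \cite{Si}. Collisions have measure zero for all $N$ in dimension at least two \cite{S1,FK}. Noncollision singularities have measure zero for $N=4$ by Saari \cite{S2}. Quaschner \cite{Q} has extended this to singularities whose unbounded subsystems have four bodies each and distinct asymptotic directions. We know of no earlier example, in a system with Newtonian attraction and an external potential bounded below, where escape in finite time has positive probability.

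Theorem \ref{ThmMain} does not settle Simon's problem. Our model is collinear, has an external well, and has one body of positive radius. The theorem shows that energy conservation, Liouville's theorem and the mildness of the Newtonian singularity do not together imply that almost every solution is global. The line and the well guarantee that there is always a next encounter. The radius makes each encounter explicitly solvable. For $r=0$ an encounter is a full collinear three-body scattering, with temporary captures, and we cannot prove the analogue of Proposition \ref{PropLocal}.

Several ideas are taken from earlier work. From \cite{GHX} we take the division into local and global maps, the renormalization, and the strong dependence of the phase of the binary on its energy. The comparison of expanding curves with a random walk is the method of standard pairs \cite{CD,D}. It was applied to Fermi acceleration in \cite{D,DS,KZ}, where the energy is supplied by a moving wall and grows in infinite time. Entropy arguments for exponential energy growth in slowly driven systems appear in \cite{GRT,PT}, and the convexity argument of Section \ref{SDrift} goes back to Furstenberg \cite{F}. In stellar dynamics, the tendency of tight binaries to become tighter is known as Heggie's law \cite{H}.

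Section \ref{SCoord} sets up the coordinates. In Section \ref{SProof} we state four propositions and deduce Theorem \ref{ThmMain} from them. They are proved in the remaining sections, which treat the local map (Section \ref{SLocal}), the global map (Section \ref{SGlobal}), the drift (Section \ref{SDrift}), and the true Poincar\'e map (Section \ref{SC1}).

\section{The coordinates}\label{SCoord}
We fix an energy level $H=h$. We choose units such that $m_1+m_2=1$ and the leading coefficient of $\cV$ is $1/4$. The letters $C,c,K$ denote positive constants that depend only on the masses, $r$, $\cV$ and $h$, and may change from line to line. We write $f\asymp g$ if $cg\le f\le Cg$.

\subsection{The Jacobi coordinates}
Let $q_B=m_1Q_1+m_2Q_2$ be the mass center of the binary and let $q_E=Q_3-r$ be the edge of the ball. Put
$$x=Q_2-Q_1,\qquad y=\frac{q_E-q_B}{m_1},\qquad X=\frac{q_B+m_3q_E}{1+m_3},\qquad (p,w,V)=(\dot x,\dot y,\dot X).$$
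The configuration space is $0\le x\le y$, and
\begin{equation}\label{EqJacobi}
\frac{H}{m_1m_2}=\frac{p^2}{2}-\frac1x+\frac{Mw^2}{2}+\frac{M_0V^2}{2}+\cU(X,y)+R(x,X,y),
\end{equation}
where
$$M=\frac{m_1m_3}{m_2(1+m_3)},\qquad M_0=\frac{1+m_3}{m_1m_2},\qquad \cU=\frac{q_B^4+m_3q_E^4}{4m_1m_2}.$$
Condition \eqref{EqMass} says that $M\le1$ and $m_3\neq1$.

For $i=1,2$ we modify $1/(Q_3-Q_i)$ in the forbidden region $Q_3-Q_i<r/2$, so that it becomes a smooth function bounded with all its derivatives. Since $q_B$ is the mass center, $\partial_xR=0$ at $x=0$. Hence
\begin{equation}\label{EqR}
R=R_0(X,y)+x^2R_1(x,X,y).
\end{equation}
Up to functions bounded with all their derivatives, $R_0$ is a polynomial of degree at most three and $R_1$ is a polynomial of degree at most two.

A contact is the reflection in the wall $x=y$. It leaves $V$ unchanged. With $d=p-w$, the new velocities are
\begin{equation}\label{EqRefl}
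w'=w+ad,\qquad p'=w'-d,\qquad\text{where } a=\frac{2}{1+M}\in[1,2).
\end{equation}

\subsection{The Delaunay coordinates}
When the Kepler energy is negative, we write $p^2-2/x=-L^{-2}$ and $x=L^2\xi(\ell)$, where
$$\xi=1-\cos\omega,\qquad 2\pi\ell=\omega-\sin\omega,\qquad \ell\in\R/\mathbb Z.$$
The pair $(L,2\pi\ell)$ is canonical, the Kepler period is $2\pi L^3$, and a regularized collision is a passage of $\ell$ through $0$. Since $\xi\xi'=2\pi\sin\omega$ is continuous, every function $x^2g(x)$ with $g\in C^1$ is a $C^1$ function of $(L,\ell)$, also at collisions.

\subsection{The renormalization and the section}
For $z=(X,V,v)\in\R^3$ and $\lambda>0$ we write
$$\zeta=(X,V),\qquad \lambda\cdot z=(\lambda^{1/2}X,\lambda V,\lambda v),\qquad \|z\|^2=M_0\Big(V^2+\frac{X^4}{2}\Big)+Mv^2,$$
so that $\|\lambda\cdot z\|=\lambda\|z\|$. Homogeneity always refers to this scaling. We put $|\zeta|=\|(\zeta,0)\|$. The \emph{direction} of $\zeta\ne0$ is the point $|\zeta|^{-1}\cdot\zeta$ of the closed curve $|\zeta|=1$. Let
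$$\cZ=\{v>0\},\qquad \hat z=\|z\|^{-1}\cdot z,\qquad \hat\cZ=\cZ\cap\{\|z\|=1\},\qquad \rho(z)=\frac{v}{\|z\|}\le M^{-1/2}.$$
On $\cZ$ we use the measure
\begin{equation}\label{EqMeasure}
d\fm=v\,\|z\|^{-3}\,dX\,dV\,dv=e^{s/2}\,ds\,d\nu(\hat z),\qquad s=\log\|z\|.
\end{equation}
Here $\nu$ has a smooth positive density on $\hat\cZ$. The exponent is $1-3+\frac12+1+1=\frac12$.

The Poincar\'e section $\cS$ consists of the points of the energy level with
$$w=-v<0,\qquad y=3\|z\|^{-2},\qquad \|z\|\ \text{large}.$$
On $\cS$ the energy relation gives $L^{-1}=\|z\|(1+O(\|z\|^{-1/2}))$, so $(z,\ell)$ are coordinates.

It is convenient to shift the angle $\ell$. The successive local maxima of $t\mapsto\xi(\ell+t/2\pi)+\rho t$ differ by $2\pi\rho$. We define the \emph{phase} $\theta\in[0,1)$ by writing the first local maximum that is at least $3$ as $3+2\pi\rho\theta$. Then
\begin{equation}\label{EqTheta}
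\theta=\ell_*(\rho)-\ell \pmod 1,
\end{equation}
where $\rho\,\ell_*(\rho)$ is analytic up to $\rho=0$. From now on we use $(z,\theta)$ as coordinates on $\cS$.

\section{Proof of Theorem \ref{ThmMain}}\label{SProof}

\subsection{The local and global maps}
We first describe the motion in the limit $\|z\|\to\infty$. The \emph{local problem} is
$$\ddot x=-x^{-2},\qquad \ddot y=0,$$
with the reflections \eqref{EqRefl}. Its initial data are $L^{-1}=\|z\|$, $y=3\|z\|^{-2}$, $\dot y=-v$, and the phase $\theta$.

\begin{Prop}\label{PropLocal}
There is a smooth function $\theta_*(\rho)\in(0,1)$ such that for $\theta\notin\{0,\theta_*\}$ the local problem has one or two contacts, after which $\dot y=W(z,\theta)>0$. The function $W$ is smooth, and homogeneous of degree one in $z$. The local map $\bL(z,\theta)=(\zeta,W(z,\theta))$ pushes $\fm\times d\theta$ forward to $\fm$. Moreover, for $\|z\|=1$ we have
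\begin{enumerate}
\item $\|\bL(z,\theta)\|\asymp1$;
\item $|\partial_\theta W|\ge c\sqrt v$ and $\int_0^1W^{-1/2}\,d\theta\le Cv^{-1/4}$;
\item $W(z,\theta)=v$ for some $\theta\in(\theta_*,1)$.
\end{enumerate}
\end{Prop}

In the \emph{global problem}, $q_B$ and $q_E$ both solve $\ddot q=-q^3$. For $z=(X,V,v)\ne0$ we take the solution with initial data $X$, $V$, $y=0$, $\dot y=v$. Then $y=vY$, where
\begin{equation}\label{EqY}
\ddot Y=-(q_B^2+q_Bq_E+q_E^2)\,Y,\qquad Y(0)=0,\quad \dot Y(0)=1.
\end{equation}
Let $T(z)$ be the first positive zero of $Y$. The global map and the number of revolutions of the binary are
$$\bG(z)=\big(X(T),V(T),-\dot y(T)\big),\qquad \Phi(z)=\frac{\|z\|^3\,T(z)}{2\pi}.$$

\begin{Prop}\label{PropGlobal}
The function $T$ is analytic on $\R^3\setminus\{0\}$ and homogeneous of degree $-1/2$. The map $\bG$ is an analytic diffeomorphism of $\R^3\setminus\{0\}$ commuting with the scaling. It preserves $\|\cdot\|$, $\cZ$ and $\fm$, and $\rho\circ\bG\asymp\rho$ on $\cZ$. Moreover:
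\begin{enumerate}
\item For each compact set $\mathcal K\subset\R^3\setminus\{0\}$ there are $C,c>0$ such that, for all $\zeta$ and all $\eta>0$, the set of $v$ with $(\zeta,v)\in\mathcal K$ and $|\partial_v\Phi(\zeta,v)|\le\eta$ has measure at most $C\eta^c$.
\item The $\zeta$-component $\zeta_\infty$ of $\bG(0,0,1)$ is not zero.
\item For each $\zeta\ne0$, the $\zeta$-component of $\bG(\zeta,v)$ vanishes only at isolated values of $v$, and its direction is not constant on any interval of $v$. The same holds for $\bG^{-1}$.
\end{enumerate}
\end{Prop}

\subsection{The drift}
Put $\bP_0=\bG\circ\bL$. If $\theta_0,\theta_1,\dots$ are independent and uniform, then $z_{n+1}=\bP_0(z_n,\theta_n)$ is a Markov chain on $\cZ$. It commutes with the scaling, so $\hat z_n$ is a Markov chain on $\hat\cZ$.

\begin{Prop}\label{PropDrift}
Every stationary probability measure $\mu$ of the chain on $\hat\cZ$ satisfies
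$$\chi(\mu):=\iint\log\|\bP_0(z,\theta)\|\,d\theta\,d\mu(z)>0.$$
\end{Prop}

\subsection{The standard curves}
We now return to the true system. We denote by $\bP$ its return map to $\cS$.

\begin{Def}
Let $\gamma=\{(z(\theta),\theta):0<\theta<1\}\subset\cS$ be a $C^1$ curve. Put $z_\gamma=z(1/2)$ and $U_\gamma=\|z_\gamma\|$. We call $\gamma$ \emph{standard} if $\big|\frac{d}{d\theta}\big(U_\gamma^{-1}\cdot z(\theta)\big)\big|\le U_\gamma^{-1}$.
\end{Def}

\begin{Prop}\label{PropCurve}
There are $\kappa>0$ and $U_*$ such that the following holds. Let $\gamma$ be a standard curve with
\begin{equation}\label{EqGood}
U:=U_\gamma\ge U_*,\qquad \rho(z_\gamma)\ge2U^{-2\kappa}.
\end{equation}
Then there are disjoint open intervals $J_i\subset(0,1)$, of total length at least $1-U^{-\kappa}$, such that $\bP$ maps the part of $\gamma$ over $J_i$ diffeomorphically onto a standard curve $\gamma_i$. For $\theta\in J_i$:
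\begin{enumerate}
\item the new phase $\theta_+$ satisfies $|J_i|\,|d\theta_+/d\theta|\le1+U^{-\kappa}$;
\item $|U^{-1}\cdot z_{\gamma_i}-\bP_0(\hat z_\gamma,\theta)|\le U^{-1/4}$ and $\rho(z_{\gamma_i})\ge\frac12\rho(\bP_0(\hat z_\gamma,\theta))$;
\item the return takes time at most $CU^{-1/2}$, with finitely many collisions, at most two contacts and no triple collision. During the return, $x\le CU^{-2}$ and $\max y\ge U^{1/4}$.
\end{enumerate}
\end{Prop}

\subsection{Proof of Theorem \ref{ThmMain}}
We assume the four propositions and prove the following quantitative statement.

\begin{Prop}\label{PropQuant}
Let $z\in\cZ$ with $U=\|z\|\ge C$. For all $\theta$ outside a set of measure $C\rho(z)^{-1/2}U^{-c}$, the solution starting at $(z,\theta)\in\cS$ has the properties listed in Theorem \ref{ThmMain}, with $t_*\le CU^{-1/4}$. Its $n$-th return to $\cS$ satisfies $\|z_n\|\ge\frac12U^{1/2}e^{cn}$.
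\end{Prop}

\begin{proof}
{\bf Step 1, a Markov chain of curves.}
From a standard curve $\gamma$ satisfying \eqref{EqGood}, we pass to $\gamma_i$ with probability $|J_i|/(1+U_\gamma^{-\kappa})$. With the remaining probability the chain is killed. It is also killed if \eqref{EqGood} fails.

By Proposition \ref{PropCurve}(1), the preimage in $J_i$ of a set $B$ of phases has measure at least $|B|\,|J_i|/(1+U_\gamma^{-\kappa})$. By induction, the points of the initial curve that follow a given finite path have measure at least the probability of that path. Different paths of the same length give disjoint sets of points.

Let $\gamma^n$ be the curve at time $n$, and put
$$s_n=\log U_{\gamma^n},\qquad \psi_n=\rho(z_{\gamma^n})^{-1/2}.$$
After killing, we keep $s_n$ constant and set $\psi_n=0$. Propositions \ref{PropLocal}, \ref{PropGlobal} and \ref{PropCurve}(2) give constants $D\ge1$ and $C_1$ with
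\begin{equation}\label{EqLyap}
|s_{n+1}-s_n|\le D,\qquad \E[\psi_{n+1}\mid\gamma^n]\le C\psi_n^{1/2}\le\tfrac12\psi_n+C_1.
\end{equation}
In particular, $\E\psi_n\le2^{-n}\psi_0+2C_1$. If $e^{s_n}\ge U_*$, the probability of being killed at the next step is at most
\begin{equation}\label{EqKill}
2(1+\psi_n)\,e^{-\kappa s_n}.
\end{equation}
Indeed, this number exceeds $1$ when \eqref{EqGood} fails.

{\bf Step 2, the drift in finitely many steps.}
Let $A=16C_1+2$. We claim that there is $k\ge2$ such that every initial curve with $s_0\ge k^2$ satisfies
\begin{equation}\label{EqFinite}
\E[s_k-s_0]\ge A-\psi_0.
\end{equation}
Suppose not, and choose a violating curve for each $k$. It has $\psi_0\le A+Dk$. Since $s_n\ge k^2-Dk$ for $n\le k$, the bound \eqref{EqKill} shows that the probability of being killed by time $k$ tends to zero as $k\to\infty$.

Let $\mu_k$ be the average over $0\le n<k$ of the laws of $\hat z_{\gamma^n}$. Its mass tends to $1$, and
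$$\int\rho^{-1/2}\,d\mu_k\le 2\psi_0/k+2C_1\le C.$$
The sets $\{\rho\ge c\}$ are compact in $\hat\cZ$, so a subsequence of $\mu_k$ converges weakly to a probability measure $\mu$ on $\hat\cZ$.

Let $g$ be continuous on $\R^3\setminus\{0\}$. By Proposition \ref{PropCurve}(2), on curves satisfying \eqref{EqGood} we have uniformly
$$\E\big[g(e^{-s_n}\cdot z_{\gamma^{n+1}})\mid\gamma^n\big]=\int_0^1g(\bP_0(\hat z_{\gamma^n},\theta))\,d\theta+o(1),$$
where a killed path contributes zero. The integral is a bounded continuous function on $\hat\cZ$. Taking $g$ scale invariant and averaging over $n$, we find that $\mu$ is stationary. Taking $g=\log\|\cdot\|$, we find $\chi(\mu)=\lim k^{-1}\E[s_k-s_0]\le0$. This contradicts Proposition \ref{PropDrift} and proves \eqref{EqFinite}.

{\bf Step 3, survival.}
Fix this $k$, and put $\alpha=(Dk)^{-2}\le1/4$. Let $\cL_n=e^{-\alpha s_n}(1+4\alpha\psi_n)$ while the chain is alive, and $\cL_n=0$ afterwards. We have $\alpha|s_k-s_0|\le1/2$. Using $e^{-t}\le1-t+t^2$ for $|t|\le1$, we get for $s_0\ge k^2$
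\begin{align*}
e^{\alpha s_0}\,\E\cL_k&\le1-\alpha(A-\psi_0)+\alpha^2D^2k^2+8\alpha\big(\tfrac14\psi_0+2C_1\big)\\
&=1-\alpha+3\alpha\psi_0\le(1-\alpha)(1+4\alpha\psi_0).
\end{align*}
Thus $\E\cL_k\le(1-\alpha)\cL_0$. Also, $\E[\cL_{n+1}\mid\gamma^n]\le C\cL_n$ by \eqref{EqLyap}.

Now start from the standard curve $\{z\}\times(0,1)$. Put
$$b_n=\frac{s_0}{2}+\frac{n}{2k}.$$
Let $\cA_n$ be the event that the chain is alive at time $n$ and $s_j\ge b_j$ for all $j\le n$. If $U$ is large, the contraction of $\cL$ applies to each block of $k$ steps that starts on such an event. Hence
$$\E[\cL_n;\cA_{n-1}]\le Ce^{-\alpha n/k}\cL_0\le C(1+\psi_0)\,e^{-2\alpha b_n}.$$
By Markov's inequality, the probability that $\cA_{n-1}$ holds and the chain is alive at time $n$ with $s_n<b_n$ is at most $C(1+\psi_0)e^{-\alpha b_n}$. By \eqref{EqKill}, the probability that $\cA_n$ holds and the next step is killed is at most $C(1+\psi_0)e^{-\kappa b_n}$. We sum over $n$ and use $\psi_0\ge c$. It follows that every $\cA_n$ has probability at least $1-C\psi_0U^{-c}$.

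By Step 1, the phases whose paths lie in $\cA_n$ have at least this measure. These sets decrease with $n$, so their intersection satisfies the same bound. For a phase in the intersection, $\|z_n\|\ge\frac12e^{b_n}$ for all $n$. Proposition \ref{PropCurve}(3) gives
$$t_*\le C\sum_{n\ge0}e^{-b_n/2}\le CU^{-1/4},$$
and it shows that $x\to0$ and $\limsup y=\infty$ as $t\to t_*$. Since $Q_3-Q_2=r+m_1(y-x)$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
The initial conditions with the stated properties form a measurable set. Consider the part of $\cS$ where $\rho\ge1/2$ and $\|z\|$ is large. By Proposition \ref{PropQuant}, for each such $z$ at least half of the phases belong to this set.

The Liouville measure on the energy level is a constant multiple of
$$(\partial H/\partial L)^{-1}\,dX\,dV\,dy\,dw\,d\ell,$$
and $\partial H/\partial L\asymp\|z\|^3$. So its flux through this part of $\cS$ is comparable to $\fm\times d\theta$.

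Flow each singular point backward for time $c\|z\|^{-1/2}$, with $c$ small. The accelerations $\dot V$ and $\dot w$ are $O(\|z\|^{3/2})$, so $w$ stays below $-v/2$ and the orbit does not meet $\cS$ again. The orbit segments are therefore disjoint. By \eqref{EqMeasure}, their total measure is at least $c\int^\infty e^{-s/2}e^{s/2}\,ds=\infty$. The last assertion of the theorem follows by integrating over $h$.
\end{proof}

\section{The local map}\label{SLocal}
In this section we prove Proposition \ref{PropLocal}. By scaling we assume $\|z\|=1$, so $0<v\le M^{-1/2}$.

We call the part of a Kepler motion between two collisions an \emph{arch}. Along an arch of energy $-u^2/2$ with $u>0$, the velocity $q=\dot x$ decreases from $+\infty$ to $-\infty$, and
$$x=\varphi_u(q):=\frac{2}{u^2+q^2},\qquad dt=\varphi_u(q)^2\,|dq|.$$
These formulas also hold for $u=0$. Note that $\int_\R\varphi_1^2\,dq=2\pi$.

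\subsection{The first contact}
The first contact occurs when $x+vt$ reaches $3$. Let $p>-v$ be the value of $\dot x$ at that moment, and let $d=p+v$. The maximum of $x+vt$ on an arch is attained at velocity $-v$. So the definition of $\theta$ gives
\begin{equation}\label{EqFirst}
2\pi v\theta=\int_{-v}^p(q+v)\varphi_1^2\,dq.
\end{equation}
The same integral taken up to $+\infty$ equals $2\pi v+\int_v^\infty(q-v)\varphi_1^2\,dq\ge2\pi v+c$. Hence $p\le C$. The height of the contact is then $x_1=\varphi_1(p)\asymp1$, and
\begin{equation}\label{Eqd}
d\asymp\sqrt{v\theta},\qquad \frac{\partial\theta}{\partial p}\asymp\frac dv.
\end{equation}
After the contact, the velocities $w_1,p_1$ and the Kepler energy $-u_1^2/2$ are given by
$$w_1=-v+ad,\qquad p_1=w_1-d,\qquad u_1^2=1-Mv^2+Mw_1^2\ge0.$$
All three are bounded.

\subsection{There are at most two contacts}
Suppose that after some contact the velocities satisfy $-w'\le p'<w'$, and the Kepler energy is $-u^2/2$. Then $w'>0$. The next local minimum of $y-x$ equals
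\begin{equation}\label{EqClear}
\int_{-\infty}^{p'}(w'-q)\varphi_u^2\,dq-\int_{w'}^\infty(q-w')\varphi_u^2\,dq\ \ge\ 2w'\int_{w'}^\infty\varphi_u^2\,dq>0,
\end{equation}
and the later local minima are larger. So there is no further contact.

A second contact therefore requires $p_1<-|w_1|$, which implies $d<2v$. In this case $x$ falls to zero while $y-x$ increases, and a second contact can occur only on the next ascent. Let $p_2$ be the value of $\dot x$ there, and let $d_2=p_2-w_1$.

If $w_1\le0$, the second contact does occur, at a height at most $x_1$. Then $p_2\ge|p_1|>|w_1|$, so $d_2>2|w_1|$. For either sign of $w_1$, the sum of the velocities after the second contact is $2w_1+(2a-1)d_2$, which is positive because $a\ge1$. By \eqref{EqClear} there is no third contact. Thus
$$W=w_1\quad\text{(one contact)},\qquad W=w_1+ad_2\quad\text{(two contacts)}.$$

\subsection{Monotonicity}
We now treat $p_2\ge\max(w_1,0)$ as an independent variable. Ignoring further contacts, consider the moment on the next ascent at which $\dot x=p_2$. Let $\tau$ be the time elapsed since the first contact, and let $x_2,y_2$ be the positions. Then
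$$\Gamma(p,p_2):=x_2-y_2=\Big(\int_{-\infty}^{p_1}+\int_{p_2}^\infty\Big)(q-w_1)\,\varphi_{u_1}^2\,dq.$$
We have $\tau\ge\int_{-\infty}^{p_1}\varphi_{u_1}^2\,dq\ge c$, and hence $y_2=x_1+w_1\tau\le C\tau$. Differentiation gives
$$\partial_{p_2}\Gamma=-d_2x_2^2,\qquad \partial_p\Gamma=-(a-1)\,d\,x_1^2-a\tau-2aMw_1\int_0^\tau(\dot x-w_1)\,x\,dt.$$
Since $y_2^2-x_1^2=2w_1\int_0^\tau y\,dt$, we also have
$$2\int_0^\tau(\dot x-w_1)\,x\,dt=x_2^2-y_2^2+2w_1\int_0^\tau(y-x)\,dt.$$
Consequently, whenever $x\le y$ on $[0,\tau]$,
\begin{equation}\label{EqMono}
\partial_p\Gamma\le-\tau\,(1-C|\Gamma|).
\end{equation}

For $w_1>0$, a second contact occurs exactly when $\Gamma_0(p):=\Gamma(p,w_1)\ge0$. The function $\Gamma_0$ is positive for small $w_1>0$, because the second contact at $w_1=0$ is transversal. It is negative when $p_1+w_1\ge0$, by \eqref{EqClear}. Since $\partial_{p_2}\Gamma=0$ at $p_2=w_1$, inequality \eqref{EqMono} shows that $\Gamma_0'\le-c$ at each zero. So $\Gamma_0$ has exactly one zero $p_*$, and $p_*$ depends smoothly on $v$. There are two transversal contacts for $p<p_*$ and one for $p>p_*$. We let $\theta_*$ be the corresponding phase.

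At $d=2v/a$ we have $w_1=v$ and $p_1+w_1\ge0$. So $p>p_*$ and $W=v$. Here $p\le v$, and \eqref{EqFirst} gives $2\pi\theta\le\int_{-v}^v\varphi_1^2\,dq<2\pi$. This proves that $\theta_*<1$, and it proves (3).

\subsection{The estimates}
At a second contact $\Gamma=0$, so
$$\int_{p_2}^\infty(q-w_1)\varphi_{u_1}^2\,dq=\int_{-\infty}^{p_1}(w_1-q)\varphi_{u_1}^2\,dq\ge c.$$
Hence $p_2\le C$, and $W\le C$ on both branches. By conservation of energy, the final Kepler energy is $-\|\bL\|^2/2$. We have shown $\|\bL\|\le C\|z\|$. The same bound for the time-reversed encounter gives $\|z\|\le C\|\bL\|$. This proves (1), and it shows that $x_2\asymp1$ at a second contact.

On the branch with one contact, $dW/dp=a$. On the other branch, \eqref{EqMono} gives
\begin{equation}\label{EqSecond}
\frac{dp_2}{dp}\le-\frac{\tau}{d_2x_2^2}\le-\frac{c}{d_2},\qquad \frac{dW}{dp}=a\frac{dp_2}{dp}-a(a-1)\le-c.
\end{equation}
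By \eqref{Eqd}, $|\partial_\theta W|\ge cv/d\ge c\sqrt v$ on both branches. Where $d\le2v$ we even have $|\partial_\theta W|\ge c$, so this part contributes at most $C$ to $\int W^{-1/2}d\theta$. Where $d>2v$ there is one contact and $W\ge d/2\ge c\sqrt{v\theta}$, so this part contributes at most $Cv^{-1/4}$. This proves (2).

Finally, fix $\zeta$ and drop the normalization $\|z\|=1$. Fixing $\zeta$ fixes the energy of the local problem. On the incoming and outgoing parts of $\{y=3L^2\}$, both $y$ and $w$ are functions of $L$. So the symplectic area is a constant multiple of $dL\,d\ell$, and $|dL|=Mv\|z\|^{-3}dv$. The passage from the incoming to the outgoing part preserves this area. By time reversal it is a bijection up to null sets. Integrating over $\zeta$, we conclude that $\bL$ pushes $\fm\times d\theta$ to $\fm$. Proposition \ref{PropLocal} is proved.

\subsection{Regular points}
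We call $(z,\theta)$ \emph{$\dt$-regular} if $\rho(z)\ge\dt$ and $\theta$ has distance at least $\dt$ from $\{0,\theta_*,1\}$.

\begin{Lm}\label{LmMargin}
At a $\dt$-regular point with $\|z\|=1$, the following hold.
\begin{enumerate}
\item At each contact, $x\asymp1$ and the relative speed is at least $c\dt$. The time between two contacts is at most $C$.
\item $W\ge c\dt^2$, and every local minimum of $y-x$ other than a contact is at least $c\dt^2$.
\item The derivatives of $W$ and $\theta_*$ of order at most two are bounded by $C\dt^{-K}$.
\end{enumerate}
\end{Lm}
\begin{proof}
By \eqref{Eqd}, $d\ge c\dt$ and $|p-p_*|\ge c\dt^2$. By \eqref{EqSecond}, $d(d_2^2)/dp\le-c$, so $d_2\ge c\dt$. Between two contacts we have $x\le\max(x_1,x_2)\le C$, so $\tau=\int\varphi_{u_1}^2\,dq\le C$. This proves (1).

The function $W$ is positive and grows at rate at least $c$ as $p$ moves away from $p_*$. Hence $W\ge c\dt^2$. Before the first contact, the local minima of $y-x$ are at least $2\pi v(1-\theta)$. After a second contact they are at least $cW$, by \eqref{EqClear}. After a single contact they are at least $-\Gamma_0(p)$, and $-\Gamma_0(p)\ge c(p-p_*)$ by \eqref{EqMono}. This proves (2).

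The integrals in \eqref{EqFirst} and in the equation $\Gamma=0$ have bounded derivatives in their parameters, since the velocities and the heights at the contacts are bounded. Part (3) follows by implicit differentiation, using (1) and $\Gamma_0'(p_*)\le-c$.
\end{proof}

\section{The global map}\label{SGlobal}
\begin{proof}[Proof of Proposition \ref{PropGlobal}]
The coefficient $q_B^2+q_Bq_E+q_E^2$ in \eqref{EqY} is at least $\frac12(q_B^2+q_E^2)$. Its integral over $[0,\infty)$ diverges for $z\ne0$. If $Y$ stayed positive, it would be concave and nondecreasing, and \eqref{EqY} would force $\dot Y\to-\infty$. So $T$ is finite. The zeros of $Y$ are simple, so $T$ and $\bG$ are analytic.

The scaling laws follow from the symmetry $q(t)\mapsto\lambda^{1/2}q(\lambda^{1/2}t)$. Reflection and time reversal give
$$\bG(-z)=-\bG(z),\qquad \bG^{-1}=I\circ\bG\circ I,\quad\text{where } I(X,V,v)=(X,-V,v).$$
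The map $\bG$ multiplies $v$ by $-\dot Y(T)$. This factor is positive, continuous and scale invariant, hence $\asymp1$. The flow preserves its energy $\|z\|^2/2$ and the flux $v\,dX\,dV\,dv$ through $\{y=0\}$. So $\bG$ preserves $\fm$.

(1) For fixed $\zeta$ we have $\Phi\to\infty$ as $|v|\to\infty$. By analyticity, at every point of $\mathcal K$ some derivative $\partial_v^{j+1}\Phi$ with $j\ge0$ is nonzero. Cover $\mathcal K$ by finitely many boxes on each of which one such derivative is bounded away from zero. A box with $j=0$ contributes nothing for small $\eta$. On the other boxes we use the standard sublevel estimate: if $j\ge1$ and $|g^{(j)}|\ge c$ on an interval, then $\{|g|\le\eta\}$ has measure at most $C\eta^{1/j}$.

(2) We prove the stronger statement that $\bG(0,0,1)=(X_\infty,V_\infty,v_\infty)$ has $X_\infty V_\infty\ne0$. The two oscillators leave the origin in opposite directions with velocities
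$$\beta_B=-\frac{m_1m_3}{1+m_3},\qquad \beta_E=\frac{m_1}{1+m_3}.$$
Since $m_3\ne1$, we have $|\beta_B|\ne|\beta_E|$. The faster oscillator has the shorter period and the larger amplitude. It therefore enters the half-line of the slower one, and meets it, before the slower one has returned to the origin. So $X_\infty\ne0$.

If $V_\infty=0$, the velocities at the meeting are $-v_\infty\beta_B$ and $-v_\infty\beta_E$. Conservation of the two energies gives
$$\beta_B^2(1-v_\infty^2)=\tfrac12X_\infty^4=\beta_E^2(1-v_\infty^2),$$
which is impossible.

(3) Fix $\zeta\neq0$, and let $(X_+,V_+)$ be the $\zeta$-component of $\bG(\zeta,v)$. It is analytic in $v\in\R$. If the assertion fails, then $\alpha_1V_++\alpha_2X_+^2=0$ on an interval for some $(\alpha_1,\alpha_2)\ne0$, and hence for all real $v$. Divide by $|v|$ and let $v\to\pm\infty$. We get
$$\pm\alpha_1V_\infty+\alpha_2X_\infty^2=0$$
for both signs, contrary to $X_\infty V_\infty\ne0$. The statement for $\bG^{-1}$ follows by time reversal.
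\end{proof}

\section{The positivity of the drift}\label{SDrift}
\begin{proof}[Proof of Proposition \ref{PropDrift}]
{\bf Step 1, $\mu$ is absolutely continuous.}
By Proposition \ref{PropLocal}(2), the law of $W(z,\theta)$ is absolutely continuous for every $z$. Start the chain at any point $z_0$. By Proposition \ref{PropGlobal}(2) and (3), $\zeta_1\ne0$ almost surely. By (3) again, the direction of $\zeta_2$ has an absolutely continuous law. Conditioning on $z_2$, we see that the pair
$$\big(\text{direction of }\zeta_2,\ W(z_2,\theta_2)/|\zeta_2|\big)$$
has an absolutely continuous law. This pair gives coordinates of $\bL(z_2,\theta_2)$ modulo scaling, and $\bG$ is a diffeomorphism of $\hat\cZ$. So $\hat z_3$ has an absolutely continuous law. Therefore $d\mu=f\,d\nu$ for some density $f$.

{\bf Step 2, the convexity inequality.}
Put $F(z)=\|z\|^{-1/2}f(\hat z)$ and $z_+=\bP_0(z,\theta)$. The map $\bP_0$ pushes $\fm\times d\theta$ to $\fm$. Apply this to the function $F(z)g(\log\|z\|)$, where $g\ge0$ and $\int g=1$. By \eqref{EqMeasure} and homogeneity, we obtain
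\begin{equation}\label{EqOne}
\int_{\hat\cZ}\int_0^1F(z_+)\,d\theta\,d\nu(z)=1.
\end{equation}
Let $(z,\theta)$ have the law $\mu\times d\theta$, and set
$$Z=\log\frac{F(z_+)}{F(z)}=-\frac12\log\|z_+\|+\big(\log f(\hat z_+)-\log f(z)\big).$$
By \eqref{EqOne}, $\E e^Z\le1$. Since $\log\|z_+\|$ is bounded, the positive part of the bracket is integrable.

The bracket is a difference of two finite random variables with the same law. If both are truncated at $\pm n$, their difference has mean zero. Monotone convergence then shows that the positive and negative parts of the bracket have the same mean. Hence $\E Z=-\chi(\mu)/2$.

Since $e^Z\ge1+Z$, it follows that $\chi(\mu)\ge0$. Suppose that $\chi(\mu)=0$. Then $Z=0$ almost surely, so the set $\{f>0\}$ accounts for the whole integral \eqref{EqOne}. Thus $F(z_+)=0$ almost everywhere on $\{f=0\}$. Altogether,
\begin{equation}\label{EqInv}
F(\bP_0(z,\theta))=F(z)\qquad\text{for Lebesgue almost every }(z,\theta).
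\end{equation}
It remains to show that this is impossible.

{\bf Step 3, $F$ depends only on $\zeta$.}
Fix $\zeta$. By Proposition \ref{PropLocal}(2) and (3), the map $(v,\theta)\mapsto(v,W)$ is a local diffeomorphism whose image contains the diagonal. So for almost every $\zeta$, \eqref{EqInv} gives
$$F(\zeta,v)=F(\bG(\zeta,v'))$$
for almost every $(v,v')$ in a neighborhood of the diagonal. Near each point of $(0,\infty)$, both sides are therefore almost everywhere equal to one constant. By connectedness there is a function $F_0$ such that
\begin{equation}\label{EqF0}
F(z)=F(\bG(z))=F_0(\zeta)\qquad\text{for almost every }z.
\end{equation}
We may take $F_0$ homogeneous of degree $-1/2$. It is finite almost everywhere and positive on a set of positive measure. In particular, it is not essentially bounded in any neighborhood of $\zeta=0$.

{\bf Step 4, the contradiction.}
Let $\zeta_+(z)$ and $\zeta_-(z)$ be the $\zeta$-components of $\bG(z)$ and $\bG^{-1}(z)$. By \eqref{EqF0},
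$$F_0(\zeta)=F_0(\zeta_+(z))=F_0(\zeta_-(z))\qquad\text{for almost every }z.$$
By Proposition \ref{PropGlobal}(3), there is $v_0>0$ such that, at $(\zeta_\infty,v_0)$, the point $\zeta_-$ is nonzero and its direction has nonzero derivative in $v$. Near $(\zeta_\infty,v_0)$ we can then use $\zeta$ and the direction of $\zeta_-$ as coordinates.

By Fubini's theorem, we can fix a direction on which $F_0$ is finite and for which $F_0(\zeta)=F_0(\zeta_-)$ holds for almost every $\zeta$ near $\zeta_\infty$. Since $|\zeta_-|$ is bounded below there, $F_0$ is essentially bounded near $\zeta_\infty$.

Finally, $\zeta_+$ is a submersion and maps $(0,0,1)$ to $\zeta_\infty$. The identity $F_0(\zeta)=F_0(\zeta_+(z))$ now shows that $F_0$ is essentially bounded near $0$. This contradicts Step 3, so $\chi(\mu)>0$.
\end{proof}

\section{The $C^1$ dynamics of the Poincar\'e map}\label{SC1}

\subsection{Comparison with the local and global maps}
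Fix a large number $U$, and put $\dt=U^{-\eps}$, $\Lambda=U^{5/2}$ and $\bar z=U^{-1}\cdot z$. The exponents $K$ below do not depend on $\eps$.

\begin{Lm}\label{LmC1}
Let $\eps>0$ be small enough and let $U$ be large. Then every $\dt$-regular point of $\cS$ with $1/2\le\|\bar z\|\le2$ returns to $\cS$ as described in Proposition \ref{PropCurve}(3). The return point $(z_+,\theta_+)$ satisfies, for a real lift of $\theta_+$,
\begin{equation}\label{EqC1}
\bar z_+=\bP_0(\bar z,\theta)+O(U^{-1/3}),\qquad \Lambda^{-1}\theta_+=-\Phi(\bL(\bar z,\theta))+O(U^{-1/3}).
\end{equation}
The error bounds hold in the $C^1$ norm with respect to $(\bar z,\theta)$.
\end{Lm}

\begin{proof}
{\bf Step 1, the equations of motion.}
We rescale
$$\bar x=U^2x,\qquad \bar L=UL,\qquad (\bar X,\bar y)=U^{-1/2}(X,y),\qquad (\bar V,\bar w)=U^{-1}(V,w).$$
We use the slow time $t_1=U^{1/2}t$ and the fast time $t_2=\Lambda t_1$. By \eqref{EqR}, $\bar R:=U^{-2}R=\bar R_0+\bar x^2\bar R_1$, where on bounded sets of the rescaled variables
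$$\|\bar R_0\|_{C^2}\le CU^{-1/2},\qquad \|\bar R_1\|_{C^2}\le C\Lambda^{-2}.$$
Between contacts, the equations are
\begin{gather*}
M_0\frac{d^2\bar X}{dt_1^2}=-\partial_{\bar X}(\cU+\bar R),\qquad M\frac{d^2\bar y}{dt_1^2}=-\partial_{\bar y}(\cU+\bar R),\\
2\pi\frac{d\ell}{dt_2}=\bar L^{-3}+\frac{2\bar x^2}{\bar L}\big(2\bar R_1+\bar x\,\partial_{\bar x}\bar R_1\big).
\end{gather*}
The energy relation reads
$$\bar L^{-2}=\mathcal E+2\bar R-\frac{2h}{m_1m_2U^2},\qquad \mathcal E:=M_0\bar V^2+M\bar w^2+2\,\cU(\bar X,\bar y).$$
Where $\mathcal E\asymp1$, this relation determines $\bar L$ as a $C^1$ function of $(\bar X,\bar V,\bar y,\bar w,\ell)$. We have $\bar L=\mathcal E^{-1/2}+O_{C^1}(U^{-1/2})$ and $\partial_\ell\bar L=O(\Lambda^{-2})$. Eliminating $\bar L$, we get a $C^1$ system that is valid through the double collisions. We use it in two forms.

\emph{Fast form.} Use the time $t_2$ and the variables $(\bar X,\bar V,\Lambda\bar y,\bar w,\ell)$, with $\Lambda\bar y$ bounded. The vector field is $O(U^{-1/2})$-close in $C^1$ to that of the local problem. In the latter, $\bar X,\bar V,\bar w$ are constant, and $\Lambda\bar y$ and $\ell$ move with constant speeds determined by them.

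\emph{Slow form.} Use the time $t_1$ and the variables $(\bar X,\bar V,\bar y,\bar w,\ell/\Lambda)$, with $\ell\in\R$. The vector field is $O(U^{-1/2})$-close in $C^1$ to that of the global problem, completed by the equation $2\pi\,d(\ell/\Lambda)/dt_1=\mathcal E^{3/2}$. Indeed, its derivative with respect to $\ell/\Lambda$ is $O(\Lambda\cdot\Lambda^{-2})$.

{\bf Step 2, the encounter.}
We follow the solution of the local problem and split it at its contacts. On the incoming and outgoing arcs $\mathcal E\asymp1$, by Proposition \ref{PropLocal}(1). We stop the outgoing arc when $\Lambda\bar y$ reaches a constant larger than all later values of $\bar x$. By Lemma \ref{LmMargin}, these two arcs last a fast time at most $C\dt^{-2}$. The unperturbed flow is a shear, so its derivatives grow only linearly in time. Duhamel's formula shows that along these arcs the true and unperturbed flows differ by $O(\dt^{-K}U^{-1/2})$ in $C^1$.

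The arc between two contacts may be nearly parabolic, but its size and its duration in fast time are bounded. On this arc we use Levi-Civita's regularization. Put $\bar x=\sigma^2$ and $dt_2=\sigma^2dt_3$. Let $e$ be the rescaled Kepler energy, and let $f_1=-\partial_{\bar x}\bar R$. Then
$$\frac{d^2\sigma}{dt_3^2}=\frac{e\sigma+\sigma^3f_1}{2},\qquad \frac{de}{dt_3}=2\sigma\frac{d\sigma}{dt_3}f_1.$$
Together with the equations for $\bar X,\bar V,\Lambda\bar y,\bar w$, this is a regular perturbation of size $O(\Lambda^{-1})$ over a bounded time.

In the local problem, the gap $y-x$ is convex between consecutive collisions and contacts. By Lemma \ref{LmMargin}, it is at least $c\dt^2$ outside time intervals of length $c\dt$ around the contacts. Inside these intervals $x\asymp1$, and the wall is reached with relative speed at least $c\dt$. For small $\eps$, the errors above are much smaller than these margins. So the true solution has the same number of contacts and no triple collision.

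The law \eqref{EqRefl} is the same for both systems, and the unperturbed transition maps have $C^2$ norms at most $C\dt^{-K}$. By the implicit function theorem, passing through a contact changes only the exponent $K$ in the $C^1$ error. Choose $\ell\in(0,1)$ just after the last contact. At that moment
$$(\bar X,\bar V,\bar y,\bar w,\ell/\Lambda)=\big(\bar\zeta,\,0,\,W(\bar z,\theta),\,0\big)+O_{C^1}(\dt^{-K}U^{-1/2}).$$

{\bf Step 3, the flight.}
We continue with the slow form for a bounded slow time. By Gronwall's inequality, the solution stays within $O_{C^1}(\dt^{-K}U^{-1/2})$ of the solution of the global problem with data $\bL(\bar z,\theta)$. For the latter, $\bar y=WY(t_1)$. Here $W\ge c\dt^2$, and $Y$ is concave on $[0,T]$ with slopes of modulus $\asymp1$ at both ends.

Hence the true $\bar y$ increases at first and reaches a value at least $c\dt^2$. It comes down to the level of $\cS$, which is $O(\Lambda^{-1})$, only near $t_1=T$. It crosses that level with speed at least $c\dt^2$. The implicit function theorem gives
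$$\bar z_+=\bG(\bL(\bar z,\theta)),\qquad \ell/\Lambda=\Phi(\bL(\bar z,\theta)),$$
up to $C^1$ errors $O(\dt^{-K}U^{-1/2})$. The shift $\ell_*$ in \eqref{EqTheta} contributes $O(\dt^{-K}\Lambda^{-1})$ to $\theta_+/\Lambda$. For small $\eps$ this proves \eqref{EqC1}.

The whole return takes a bounded slow time, $\bar x$ stays bounded, and $\max y\ge c\dt^2U^{1/2}\ge U^{1/4}$. This gives the assertions of Proposition \ref{PropCurve}(3).
\end{proof}

\subsection{Proof of Proposition \ref{PropCurve}}
We take $\kappa=\eps/2$, so \eqref{EqGood} says that $\rho(z_\gamma)\ge2\dt$. Let $\Omega$ be the set of $\theta\in(0,1)$ that have distance at least $3\dt$ from $\{0,\theta_*(\rho(z_\gamma)),1\}$ and satisfy
$$|\partial_v\Phi(\bL(\hat z_\gamma,\theta))|\ge\dt^{K_1}.$$
By Propositions \ref{PropLocal}(2) and \ref{PropGlobal}(1), the complement of $\Omega$ has measure at most $12\dt+C\dt^{cK_1-1/2}$. We fix $K_1$ so large that this is $O(\dt)$, and hence at most $U^{-\kappa}$.

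Put $g(\theta)=\partial_\theta[\Phi(\bL(\hat z_\gamma,\theta))]$. On $\Omega$ we have $|g|\ge c\dt^{K_1+1/2}$. We now fix $\eps$ so small that Lemma \ref{LmC1} applies and that, for large $U$,
$$|g|\ge U^{-1/12}\ \text{ on }\Omega,\qquad C\dt^{-K}\le U^{1/12}.$$

Let $\theta_0\in\Omega$ and $|\theta-\theta_0|\le U^{-1}$. Since $\gamma$ is standard, Lemma \ref{LmMargin}(3) shows that the point $(z(\theta),\theta)$ is $\dt$-regular. The same bounds, together with \eqref{EqC1}, give along $\gamma$
\begin{equation}\label{EqExpand}
\frac{d\theta_+}{d\theta}=-\Lambda\big(g(\theta_0)+O(U^{-1/3})\big)=-\Lambda g(\theta_0)\big(1+O(U^{-1/4})\big),\qquad \Big|\frac{d\bar z_+}{d\theta}\Big|\le CU^{1/12}.
\end{equation}
Apart from finitely many points, every $\theta_0\in\Omega$ therefore lies in an interval of length at most $U^{-2}$ on which $\theta_+$ runs monotonically between two consecutive integers. These are the intervals $J_i$. They are disjoint, and their total length is at least $|\Omega|\ge1-U^{-\kappa}$.

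The first estimate in \eqref{EqExpand} gives (1). The two estimates together give $|d\bar z_+/d\theta_+|\le U^{-2}$. Since $\|z_+\|\asymp U$, each image curve is standard.

By \eqref{EqC1}, for $\theta\in J_i$ we have
$$U^{-1}\cdot z_{\gamma_i}=\bP_0(\hat z_\gamma,\theta)+O(U^{-1/3}).$$
By Lemma \ref{LmMargin}(2), $\rho(\bP_0(\hat z_\gamma,\theta))\ge c\dt^2$, which is much larger than the error. This gives (2). Part (3) is contained in Lemma \ref{LmC1}. \qed

\end{document}
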